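\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\id}{\mathrm{id}}

\title[Twisted cotangent bundles: a short proof]{A short proof of the
Anella--H\"oring theorem on twisted cotangent bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a Hyperk\"ahler manifold with Beauville--Bogomolov form $q$.
Anella and H\"oring proved that the twist of $\Omega_X$ by a nef and big class
$\omega$ is pseudoeffective once $q(\omega)$ reaches a constant $C$ depending
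only on the deformation family, and that $C$ is the exact threshold for nefness
when $X$ is very general. We give a short proof, in which $C$ is defined as an
infimum and no intersection number has to be computed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and main result}

Let $X$ be a Hyperk\"ahler manifold. The positivity of its cotangent bundle is
measured by the tautological class $\zeta$ of the projective bundle
$\pi\colon \PP(\Omega_X)\to X$. For projective $X$, Miyaoka's theorem
\cite{Miy87} shows that $\Omega_X$ is nef on a general complete intersection
curve of high degree, and yet $\zeta$ is not even pseudoeffective
\cite[Thm.1.6]{HP19}. It is therefore natural to ask how large a class $\omega$
on $X$ must be for $\zeta+\pi^*\omega$ to become pseudoeffective or nef.
Gounelas and Ottem \cite{GO20} found the pseudoeffective threshold for
infinitely many families of polarised K3 surfaces. Anella and H\"oring then
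obtained a bound in every dimension, in terms of the Beauville--Bogomolov
form $q$:

\begin{theorem}\label{theoremmain} \cite[Thm.1.3]{AH21}
To each deformation family of Hyperk\"ahler manifolds one can attach a real
number $C\geq 0$ with the following properties. Let $X$ be a member of the
family, projective or not, and let $\omega\in H^{1,1}(X,\R)$ be nef and big.
\begin{itemize}
\item If $q(\omega)\geq C$, the class $\zeta+\pi^*\omega$ is pseudoeffective.
\item If $X$ is very general in its deformation space, the class
$\zeta+\pi^*\omega$ is nef exactly when $q(\omega)\geq C$.
\end{itemize}
\end{theorem}

The purpose of this note is to give a simpler proof of this theorem. We begin
by writing down the constant.

\begin{definition}\label{definitionadmissible}
A class $\eta$ on a Hyperk\"ahler manifold $Y$ is \emph{admissible} if $\eta$
is a K\"ahler class on $Y$ and $\zeta+\pi^*\eta$ is a K\"ahler class on
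$\PP(\Omega_Y)$. For a given deformation family we set
\begin{equation}\label{definitionC}
C:=\inf\,\{\,q(\eta)\ |\ \eta \text{ is admissible on some member $Y$ of the
family}\,\}.
\end{equation}
\end{definition}

This number is a deformation invariant by definition, and convexity shows at
once that $q(\omega)\geq C$ is necessary for nefness. The converse comes from a
comparison principle (Proposition \ref{propositioncomparison}): if $\eta$ is
admissible on one fibre of a Kuranishi family, then on a very general fibre
every K\"ahler class $\omega$ with $q(\omega)\geq q(\eta)$ is admissible. The
reason is that the function
$\alpha\mapsto Z\cdot(\zeta+\pi^*\alpha)^{\dim Z}$ attached to a subvariety $Z$
is constant on the quadrics $\{q=c\}$, which we see by differentiating it once.
The first statement follows by passing to a limit.

\subsection{Relation to earlier work}

The only earlier proof we know is that of \cite{AH21}. We keep its outline,
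which goes back to Huybrechts' treatment of the cones of $X$ itself
\cite{Huy03}: apply the Demailly--P\u aun criterion to a very general
deformation, to which one may assume that all cycles extend, and then
specialise. The difference lies in the steps between.

In \cite[Sect.3.1]{AH21} the class of a subvariety of $\PP(\Omega_X)$ is
expanded in powers of $\zeta$, and its intersection numbers are expressed
through Segre classes. A theorem of Verbitsky eliminates the odd terms, and the
generalised Fujiki relations turn the others into a polynomial in $q$. The
constant is the supremum of the real roots of countably many such polynomials,
and an admissible class serves to show that it is finite. Huybrechts'
description of the K\"ahler cone of a very general $X$ is also used. None of
these computations and results is needed below.

Two of our arguments adapt known ideas. Lemma \ref{lemmaquadric} replaces
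\cite[Lemma 3.1]{AH21}. Its combination of Hodge types with the local Torelli
theorem is the idea of Bogomolov, Beauville and Fujiki behind the Fujiki
relations \cite{Bea83,Fuj87}, \cite[1.11]{Huy99}, and a similar vanishing of a
derivative underlies the deformation invariance of very general K\"ahler cones
in \cite[Sect.5]{DP04}. The limit argument is sketched in
\cite[Prop.1]{Huy03}, following Demailly, and is proved in detail in Diverio's
appendix to \cite{AH21}. In Appendix \ref{appendixlimit} we use the same mass
bound, and obtain the type and the positivity of the limit from one line of
linear algebra.

\section{Notation and basic facts}\label{sectionnotation}

Let $M$ be a compact K\"ahler manifold. A class in $H^{1,1}(M,\R)$ is
\emph{nef} if it is a limit of K\"ahler classes, and \emph{pseudoeffective} if
it contains a closed positive $(1,1)$-current. Both conditions define closed
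convex cones, and the sum of a nef class and a K\"ahler class is K\"ahler.
Subvarieties are closed and irreducible.

\begin{theorem}\label{theoremDP} \cite[Thm.0.1]{DP04}
Let $\mathcal P\subset H^{1,1}(M,\R)$ be the set of classes $a$ such that
$Z\cdot a^{\dim Z}>0$ for all subvarieties $Z\subset M$ of positive dimension.
Then the K\"ahler cone of $M$ is a connected component of $\mathcal P$.
\end{theorem}

By a \emph{K\"ahler family} we mean a proper holomorphic submersion
$\mathfrak M\to B$ onto a ball centred at $0$, all of whose fibres $M_t$ are
K\"ahler. We trivialise it differentiably, and so identify the homology and
cohomology groups of all the fibres. By the stability theorem of Kodaira and
Spencer \cite[Thm.15]{KS60}, a K\"ahler form on one fibre extends to a smooth
family of K\"ahler forms on the nearby fibres.

For $\gamma\in H_{2k}(M_0,\Z)$ with $k>0$, let $B_\gamma$ be the set of
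$t\in B$ such that $\gamma$ is the class of a non-zero effective $k$-cycle on
$M_t$. We need the following standard fact on cycle spaces
\cite{Bar75,Fuj78}, cf. \cite[Sect.5]{DP04}.

\begin{theorem}\label{theoremcycles}
In a K\"ahler family, each $B_\gamma$ is a closed analytic subset of $B$.
\end{theorem}

Indeed the cycles of class $\gamma$ form an open and closed part of the relative
Barlet space. Their volume is locally bounded over $B$, since for a local
family of K\"ahler forms $\beta_t$ it is proportional to
$\gamma\cdot[\beta_t]^k$. By Bishop's compactness theorem this part is proper
over $B$, so its image $B_\gamma$ is analytic by Remmert's theorem.

A \emph{Hyperk\"ahler manifold} is a simply connected compact K\"ahler manifold
$X$ whose holomorphic $2$-forms are the multiples of one symplectic form
$\sigma_X$. Its \emph{deformation family} consists of the manifolds that can be
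reached from $X$ through smooth proper families of Hyperk\"ahler manifolds over
connected bases. We use the following facts, see \cite[Sect.8]{Bea83} and
\cite[Sect.1]{Huy99}.
\begin{itemize}
\item The form $q$ on $V:=H^2(X,\C)$ is non-degenerate and constant in
families, and $\dim V\geq3$. One has $q(\sigma_X)=0$ and
$\sigma_X^\perp=H^{2,0}(X)\oplus H^{1,1}(X)$. The associated bilinear form is
positive on any pair of K\"ahler classes.
\item The Kuranishi family of $X=X_0$ is represented by a family
$\mathfrak X\to B$ of Hyperk\"ahler manifolds $X_t$ over a ball, which is a
universal deformation of each of its fibres. The periods $[\sigma_{X_t}]$ fill
an open subset of the quadric $\{q=0\}\subset\PP(V)$ (local Torelli theorem).
\end{itemize}
Kuranishi families are always taken of this form. As in \cite{AH21}, a statement
holds for a \emph{very general} manifold if it holds for all $X_t$ with $t$
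outside a countable union of proper closed analytic subsets of $B$.

\begin{remark}\label{remarkadmissible}
The class $\zeta$ is represented by a form that is positive on the fibres of
$\pi$. Hence if $\omega$ is K\"ahler, then $\lambda\omega$ is admissible for
$\lambda\gg0$ \cite[Proof of Prop.3.18]{Voi02}. In particular the constant
\eqref{definitionC} satisfies $0\leq C<\infty$. Moreover, if $\eta$ is
admissible, then so is $\lambda\eta$ for all $\lambda\geq1$, because
$\pi^*\eta$ is represented by a semipositive form.
\end{remark}

\section{The projectivised cotangent bundle}

Fix a Kuranishi family $\mathfrak X\to B$. The manifolds
$P_t:=\PP(\Omega_{X_t})$ are the fibres of the K\"ahler family
$\PP(\Omega_{\mathfrak X/B})\to B$. The class $\zeta$ and the map $\pi$ are
defined on the total space, so $\zeta$ and $\pi^*$ do not depend on $t$. We
apply Theorem \ref{theoremcycles} to this family and set
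$$
\Sigma:=\bigcup_{B_\gamma\neq B}B_\gamma .
$$
There are only countably many integral classes $\gamma$, so $\Sigma$ is a
countable union of proper closed analytic subsets. By Baire's theorem
$B\setminus\Sigma$ is dense in $B$.

\subsection{The comparison principle}

\begin{lemma}\label{lemmaquadric}
Let $\gamma\in H_{2k}(P_0,\Z)$ be a class with $B_\gamma=B$. Then the function
$$
f\colon V\to\C,\qquad f(\alpha)=\gamma\cdot(\zeta+\pi^*\alpha)^k
$$
is constant on the affine quadric $\{q=c\}$ for every $c\neq0$.
\end{lemma}

\begin{proof}
The derivative of $f$ at $\alpha$ in the direction $\sigma$ is
$$
df_\alpha(\sigma)=k\,\gamma\cdot(\zeta+\pi^*\alpha)^{k-1}\cdot\pi^*\sigma .
$$
Consider it as a holomorphic function on
$$
W:=\{(\sigma,\alpha)\in V\times V\ |\ \sigma\neq0,\ q(\sigma)=0,\
q(\sigma,\alpha)=0\}.
$$
This is a vector bundle over the cone $\{q=0\}\setminus\{0\}$, hence a connected
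complex manifold since $\dim V\geq3$.

Let $(\sigma,\alpha)\in W$, and suppose that $\sigma$ spans $H^{2,0}(X_s)$ for
some $s\in B$. Then $\alpha\in H^{2,0}(X_s)\oplus H^{1,1}(X_s)$, so the class
$(\zeta+\pi^*\alpha)^{k-1}\cdot\pi^*\sigma$ has no component of type $(k,k)$ on
$P_s$. As $\gamma$ is the class of a $k$-cycle on $P_s$, we get
$df_\alpha(\sigma)=0$. By the local Torelli theorem such pairs form a non-empty
open subset of $W$. Thus $df_\alpha(\sigma)=0$ on all of $W$.

The quadric $\{q=c\}$ is smooth and connected, and its tangent space at $\alpha$
is $\alpha^\perp$. This is a non-degenerate complex quadratic space of dimension
at least two, so it is spanned by isotropic vectors. We have just seen that
$df_\alpha$ vanishes on these, so $f$ is constant on the quadric.
\end{proof}

\begin{proposition}\label{propositioncomparison}
Let $s\in B$ and $t\in B\setminus\Sigma$. Let $\eta$ be an admissible class on
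$X_s$, and let $\omega$ be a K\"ahler class on $X_t$ with
$q(\omega)\geq q(\eta)$. Then $\omega$ is admissible.
\end{proposition}

\begin{proof}
By Remark \ref{remarkadmissible} we may enlarge $\eta$ by a scalar and assume
that $q(\eta)=q(\omega)$. Let $Z\subset P_t$ be a subvariety of dimension $k>0$
and class $\gamma$. Since $t\in B_\gamma\setminus\Sigma$, we have $B_\gamma=B$.
In particular $\gamma$ is the class of a non-zero effective cycle $Z'$ on $P_s$.
For all $\lambda\geq1$, Lemma \ref{lemmaquadric} gives
$$
Z\cdot(\zeta+\lambda\pi^*\omega)^k=Z'\cdot(\zeta+\lambda\pi^*\eta)^k>0,
$$
because $\zeta+\lambda\pi^*\eta$ is K\"ahler on $P_s$. So the half-line
$\{\zeta+\lambda\pi^*\omega\ |\ \lambda\geq1\}$ lies in the set $\mathcal P$ of
$P_t$. It meets the K\"ahler cone by Remark \ref{remarkadmissible}, hence is
contained in it by Theorem \ref{theoremDP}.
\end{proof}

The infimum \eqref{definitionC} runs over the whole deformation family. We now
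check that it is already seen on $B$.

\begin{lemma}\label{lemmathreshold}
Let $t\in B\setminus\Sigma$. Then every K\"ahler class $\omega$ on $X_t$ with
$q(\omega)>C$ is admissible.
\end{lemma}

\begin{proof}
For a non-empty open set $U\subset B$, let $C_U$ be the infimum of $q$ over the
admissible classes on the fibres above $U$. By Proposition
\ref{propositioncomparison} the statement holds with $C_B$ in place of $C$.
Since $C\leq C_B$, it remains to show that $C\geq C_B$.

Every $U$ contains a point outside $\Sigma$, and on the corresponding fibre any
K\"ahler class can be rescaled to an admissible class whose square is as close
to $C_B$ as we like. Hence $C_U=C_B$. If a second Kuranishi family, with base
$B'$, has a fibre in common with the first, then by universality the two are
isomorphic over non-empty open sets $U\subset B$ and $U'\subset B'$. Thus
$C_B=C_U=C_{U'}=C_{B'}$.

So for a Hyperk\"ahler manifold $Y$, the number $c(Y):=C_{B'}$ is the same for
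all Kuranishi families $\mathfrak X'\to B'$ having $Y$ as a fibre. Any family of
Hyperk\"ahler manifolds is locally pulled back from a Kuranishi family, so $c$
is locally constant on its base. Therefore $c(Y)=C_B$ for all $Y$ in our
deformation family. An admissible class $\eta$ on such a $Y$ satisfies
$q(\eta)\geq c(Y)=C_B$, and so $C\geq C_B$.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{theoremmain}]
Let $C$ be the constant \eqref{definitionC}, and let $\omega$ be a nef class on
$X$.

Suppose first that $\zeta+\pi^*\omega$ is nef. Choose an admissible class $\eta$
on $X$. For $0<\varepsilon<1$ the class $(1-\varepsilon)\omega+\varepsilon\eta$
is admissible, since a nef class plus a K\"ahler class is K\"ahler. Its square
is therefore at least $C$, and letting $\varepsilon\to0$ gives $q(\omega)\geq C$.

Suppose now that $q(\omega)\geq C$. For any K\"ahler class $\delta$ the class
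$\omega+\delta$ is K\"ahler, and
$q(\omega+\delta)\geq q(\omega)+q(\delta)>C$. The nef and pseudoeffective cones
of $\PP(\Omega_X)$ are closed, so we may assume that $\omega$ is K\"ahler and
$q(\omega)>C$.

If $X=X_t$ with $t\notin\Sigma$, then $\zeta+\pi^*\omega$ is K\"ahler by Lemma
\ref{lemmathreshold}. This completes the proof of the second statement.

For the first statement, let $X=X_0$ be arbitrary and choose points
$t_j\in B\setminus\Sigma$ tending to $0$. By the stability theorem there are
K\"ahler classes $\omega_j$ on $X_{t_j}$ tending to $\omega$. For large $j$ we
have $q(\omega_j)>C$, so $\zeta+\pi^*\omega_j$ is K\"ahler on $P_{t_j}$ by Lemma
\ref{lemmathreshold}. By Lemma \ref{lemmalimit} below, the limit
$\zeta+\pi^*\omega$ is pseudoeffective on $P_0$.
\end{proof}

\begin{remark}
The bigness of $\omega$ was not used, and the inequality $q(\omega)\geq C$ is
necessary for nefness on every $X$, very general or not. The second statement of
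the theorem determines $C$, so \eqref{definitionC} is the constant of
\cite{AH21}. Finally, all we used about $\Omega_X$ is that it is canonically
defined in families. The same proof thus applies, with another constant, to any
non-zero exterior or symmetric power of $\Omega_X$.
\end{remark}

\appendix

\section{Limits of K\"ahler classes}\label{appendixlimit}

\begin{lemma}\label{lemmalimit}
Let $\mathfrak M\to B$ be a K\"ahler family, let $t_j\to0$, and let $a_j$ be
K\"ahler classes on $M_{t_j}$ converging to $a\in H^2(M_0,\R)$. Then $a$ is
pseudoeffective on $M_0$.
\end{lemma}

\begin{proof}
View $M_{t_j}$ and $M_0$ as complex structures $J_j\to J$ on one compact
manifold $M$ of real dimension $2m$. Choose K\"ahler forms $\kappa_j\in a_j$. By
the stability theorem there are also K\"ahler forms $\beta_j$ for $J_j$
converging uniformly to a K\"ahler form for $J$. The norm of a positive
$(1,1)$-form is at most its trace, so
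$$
\int_M|\kappa_j|_{\beta_j}\,\beta_j^m\ \leq\
m\int_M\kappa_j\wedge\beta_j^{m-1}\ =\ m\,a_j\cdot[\beta_j]^{m-1}.
$$
The right-hand side converges, hence $(\kappa_j)$ is bounded in $L^1$. After
passing to a subsequence, it converges weakly to a closed real current $T$ of
class $a$.

The endomorphisms $A_j:=\frac12(\id-J_jJ)$ of the real tangent bundle tend
uniformly to the identity, and
$$
A_jJ=\tfrac12(J+J_j)=J_jA_j .
$$
Hence $\kappa_j':=\kappa_j(A_j\,\cdot\,,A_j\,\cdot\,)$ is a semipositive
$(1,1)$-form for $J$. Since $A_j\to\id$ uniformly and $(\kappa_j)$ is bounded in
$L^1$, we have $\kappa_j'-\kappa_j\to0$ in $L^1$. So $T$ is also the weak limit
of the $\kappa_j'$, and is therefore a positive $(1,1)$-current on $M_0$.
\end{proof}

\begin{thebibliography}{Miy87}

\bibitem[AH21]{AH21}
F.~Anella and A.~H\"oring, \emph{Twisted cotangent bundle of Hyperk\"ahler
manifolds} (with an appendix by S.~Diverio), J. \'Ec. polytech. Math.
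\textbf{8} (2021), 1429--1457. Our numbering and description of the proof follow
the version arXiv:1906.11528 of June 2019.

\bibitem[Bar75]{Bar75}
D.~Barlet, \emph{Espace analytique r\'eduit des cycles analytiques complexes
compacts d'un espace analytique complexe de dimension finie}, Lecture Notes in
Math. \textbf{482}, Springer, 1975, 1--158.

\bibitem[Bea83]{Bea83}
A.~Beauville, \emph{Vari\'et\'es k\"ahl\'eriennes dont la premi\`ere classe de
Chern est nulle}, J. Differential Geom. \textbf{18} (1983), 755--782.

\bibitem[DP04]{DP04}
J.-P.~Demailly and M.~P\u aun, \emph{Numerical characterization of the K\"ahler
cone of a compact K\"ahler manifold}, Ann. of Math. \textbf{159} (2004),
1247--1274.

\bibitem[Fuj78]{Fuj78}
A.~Fujiki, \emph{Closedness of the Douady spaces of compact K\"ahler spaces},
Publ. Res. Inst. Math. Sci. \textbf{14} (1978), 1--52.

\bibitem[Fuj87]{Fuj87}
A.~Fujiki, \emph{On the de Rham cohomology group of a compact K\"ahler
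symplectic manifold}, Adv. Stud. Pure Math. \textbf{10} (1987), 105--165.

\bibitem[GO20]{GO20}
F.~Gounelas and J.~C.~Ottem, \emph{Remarks on the positivity of the cotangent
bundle of a K3 surface}, \'Epijournal G\'eom. Alg\'ebrique \textbf{4} (2020).

\bibitem[HP19]{HP19}
A.~H\"oring and T.~Peternell, \emph{Algebraic integrability of foliations with
numerically trivial canonical bundle}, Invent. Math. \textbf{216} (2019),
395--419.

\bibitem[Huy99]{Huy99}
D.~Huybrechts, \emph{Compact hyperk\"ahler manifolds: basic results}, Invent.
Math. \textbf{135} (1999), 63--113.

\bibitem[Huy03]{Huy03}
D.~Huybrechts, \emph{Erratum: Compact hyperk\"ahler manifolds: basic results},
Invent. Math. \textbf{152} (2003), 209--212.

\bibitem[KS60]{KS60}
K.~Kodaira and D.~C.~Spencer, \emph{On deformations of complex analytic
structures, III. Stability theorems for complex structures}, Ann. of Math.
\textbf{71} (1960), 43--76.

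\bibitem[Miy87]{Miy87}
Y.~Miyaoka, \emph{Deformations of a morphism along a foliation and
applications}, Proc. Sympos. Pure Math. \textbf{46}, Part 1, Amer. Math. Soc.,
1987, 245--268.

\bibitem[Voi02]{Voi02}
C.~Voisin, \emph{Hodge theory and complex algebraic geometry I}, Cambridge
University Press, 2002.

\end{thebibliography}

\end{document}
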